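\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\IG}{\mathbf{G}}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\IQbar}{\overline{\mathbf{Q}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Divisible Points of Curves and Thue's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a curve over a number field that lies in a torus of dimension at least $3$, but in no proper torsion coset. Bays and Habegger showed that only finitely many of its points have a higher power on the curve, provided some conjugate of the curve meets the maximal compact subgroup in a finite set. We give a short proof based on Siegel's Lemma, a Wronskian, and Zhang's Theorem on small points. It avoids Vojta's inequality, linear forms in logarithms, and o-minimality, and it does not need the proviso.
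\end{abstract}

\maketitle

\section{Introduction}

A question of Levin, recorded in Zannier's book \cite{Zannier}, concerns the points of one curve in $\IG_m^N$ that have a power on a second curve. When $N\ge 3$ such points are unlikely intersections and should be scarce. The purpose of this note is to prove this simply when the two curves coincide.

Varieties are defined over $\IQbar$ and identified with their sets of $\IQbar$-points. Curves are irreducible and closed. \emph{Cosets} are translates of subtori, \emph{torsion cosets} are translates of subtori by points of finite order, and \emph{proper} means different from $\IG_m^N$.

\begin{theorem}
\label{thm:main}
Suppose $N\ge 3$ and $C\subset\IG_m^N$ is a curve that lies in no proper torsion coset. Then the set
\[
\{x\in C;\,\, x^n\in C \text{ for some integer } n\ge 2\}
\]
is finite.
\end{theorem}

The main theorem of Bays and Habegger \cite{BH} is this statement under the extra hypothesis that, for some complex embedding of its field of definition, $C$ has only finitely many complex points with $|x_1|=\cdots=|x_N|=1$. Theorem \ref{thm:main} also contains their second theorem, on $S$-integral points. It fails for $N=2$ and the line $x_1+x_2=1$, as $T^n+(1-T)^n-1$ has degree at least $n-1$ and no triple root.

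The argument is easier to follow if the two roles of $C$ are kept apart. So we deduce Theorem \ref{thm:main} from a statement on two curves.

\begin{theorem}
\label{thm:two}
Suppose $N\ge 3$ and $C_1,C_2\subset\IG_m^N$ are curves, the first of which lies in no proper coset. There exists $n_0$ such that only finitely many $x\in C_1$ satisfy $x^n\in C_2$ for some $n\ge n_0$.
\end{theorem}

The proof in \cite{BH} bounds the height of $x$ by R\'emond's version of Vojta's inequality. It then bounds the degree of $x$ from below using linear forms in logarithms and theorems of Dobrowolski, of Lang, and of Bombieri, Masser, and Zannier. It concludes with the theorems of Ax and Pila--Wilkie. None of these results is used here. Beyond the basic theory of heights we quote Siegel's Lemma, Kronecker's Theorem in several variables, and Zhang's Theorem. The last of these is already used in \cite{BH} for $S$-integral points, and has an elementary proof.

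Amoroso, Masser, and Zannier \cite{AMZ} later obtained the height bound for two curves. Boxall \cite{Boxall} answered Levin's question when one of the curves is not defined over $\IQbar$. Barroero, Dill, and K\"uhne \cite{BDK} settled the analog for abelian varieties by means of Arakelov theory, equidistribution, the Product Theorem, and the Vojta--R\'emond inequality; they expect their method to extend to tori. Zilber's Conjecture predicts our theorems, and Dill and Ottolini \cite{DO} report that proofs of the more general Zilber--Pink Conjecture have been announced by Alp\"oge with a collaborator and by OpenAI. We have not examined these proofs. The contribution of this note is its argument, and we claim no priority for the statements.

Here is the idea. Fix $y_0\in C_2$ and say $x\in C_1$ with $y=x^n\in C_2$. A polynomial of small degree that vanishes at $y/y_0$, but not at the identity, has height at least a constant multiple of $h(y)=nh(x)$. We construct such a polynomial of height $O(\epsilon n(1+h(x)))$, for any small $\epsilon>0$. This forces $h(x)$ to be small, and Zhang's Theorem applies.

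The construction follows Thue's method. The use of Siegel's Lemma and Wronskians for $n$-th powers of functions on a curve comes from \cite{AMZ}. The closest work in strategy is \cite{BDK}, where the large height of the surface $[n]C_1-C_2$ takes a Vojta-type argument down to points of small height, and where large degree forces a small index. The point we add is a choice of monomials for the auxiliary polynomial which makes its leading coefficient at a point at infinity of $C_2$ lacunary. The required non-vanishing then follows from the multiplicativity of the Mahler measure.

After fixing notation in section \ref{sec:notation}, we prove three standard estimates in section \ref{sec:estimates}. The auxiliary polynomial is built in section \ref{sec:aux} and its order of vanishing is bounded in section \ref{sec:zero}. Section \ref{sec:proof} completes the proofs.

\section{Notation}
\label{sec:notation}

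Products, quotients, and $n$-th powers of tuples are taken coordinatewise. For an exponent vector $\lambda$ we write $U^\lambda=U_1^{\lambda_1}U_2^{\lambda_2}U_3^{\lambda_3}$.

The symbol $\sum_v$ denotes a sum over the places of a number field $K$ containing the numbers at hand, with weights $[K_v:\IQ_v]/[K:\IQ]$. Each $|\cdot|_v$ extends a standard absolute value on $\IQ$. We put $\delta_v=1$ at infinite places and $\delta_v=0$ at finite ones, so $\sum_v\delta_v=1$. If $a$ is a tuple or a polynomial, then $|a|_v$ is the largest absolute value of an entry or coefficient, and
\[
h(a)=\sum_v\log\max\{1,|a|_v\},\qquad h_{\IP}(a)=\sum_v\log|a|_v\quad\text{if } a\ne0 .
\]
Thus $h(x^n)=nh(x)$ for $n\ge 1$. We use Northcott's Theorem and Weil's height machine as presented in Chapters 1 and 2 of \cite{BG}. In particular, let $E,E'$ be divisors on a smooth projective curve with $\deg E>0$. Then $cE-E'$ is ample for a large integer $c$, so
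\begin{equation}
\label{eq:machine}
h_{E'}\le c\,h_E+O(1).
\end{equation}

For a polynomial $Q\ne 0$ over $K$, let $M_v(Q)$ be the Mahler measure if $v$ is infinite and $|Q|_v$ if $v$ is finite. In both cases $M_v(Q)$ is at most the supremum of $|Q(\tau)|_v$ over the points $\tau$ whose coordinates lie in $\overline{K_v}$ and have absolute value $1$. We set
\[
\hat h(Q)=\sum_v\log M_v(Q).
\]
This quantity is additive on products and unchanged if the variables are multiplied by roots of unity. It is at most $h(Q)+\log J$ if $Q$ has at most $J$ terms. In one variable it is the sum of the heights of the roots, counted with multiplicity. Finally, $[K:\IQ]\hat h(Q)$ is the logarithmic Mahler measure of a primitive integer polynomial proportional to the norm $N_{K/\IQ}(Q)$. In particular, $\hat h(Q)\ge0$.

For a regular function $f$ on a curve, $\ord_x f$ is its order of vanishing at $x$, summed over the branches if $x$ is singular.

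\section{Three Height Estimates}
\label{sec:estimates}

In this section $C\subset\IG_m^3$ is any curve and $\xi=(\xi_1,\xi_2,\xi_3)$ are its coordinate functions. Implied constants depend only on $C$ and, in Lemma \ref{lem:separate}, on $y_0$. The three lemmas are versions of well-known facts. The first is an arithmetic B\'ezout inequality.

\begin{lemma}
\label{lem:bezout}
If $Q\in\IQbar[X_1,X_2,X_3]$ does not vanish identically on $C$, then
\[
\sum_{x\in C}(1+h(x))\ord_xQ\ll\deg Q+h(Q).
\]
\end{lemma}
\begin{proof}
Let $d=\deg Q$. B\'ezout's Theorem gives $\sum_x\ord_xQ\le d\deg C$. So it suffices to bound $\sum_x h(x_i)\ord_xQ$ for each $i$ such that $t=\xi_i$ is non-constant.

Fix a non-zero $q\in\IQbar[t]$ such that all $q\xi_j$ are integral over $\IQbar[t]$. Then $f=q^dQ(\xi)$ is integral too. Its norm $g\in\IQbar[t]$ is non-zero and vanishes at each $\tau\in\IQbar$ to order at least $\sum_{x_i=\tau}\ord_xQ$. Hence the sum in question is at most $\hat h(g)$.

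The equations of integral dependence provide constants $c_v\ge1$, independent of $Q$ and almost all equal to $1$, which bound $q$ and the $q\xi_j$ at all $v$-adic points where $|t|_v=1$. A value of $g$ is the product of the $\deg t$ values of $f$ on a fiber of $t$. Therefore,
\[
M_v(g)\le\bigl((d+1)^{3\delta_v}c_v^d\,|Q|_v\bigr)^{\deg t}.
\]
Taking logarithms and summing gives $\hat h(g)\ll d+h(Q)$.
\end{proof}

The second lemma is a Liouville inequality.

\begin{lemma}
\label{lem:separate}
Fix $y_0\in C$. If $y\in C$ and $B\in\IQbar[U_1,U_2,U_3]$ satisfy $B(y/y_0)=0$ and $B(1,1,1)\ne0$, then
\[
h(y)\ll \deg B+h(B).
\]
\end{lemma}
\begin{proof}
Let $d=\deg B\ge1$, let $w=y/y_0-(1,1,1)\ne0$, and write $B^*(W)=B((1,1,1)+W)$. Then $h(B^*)\le h(B)+O(d)$. At every place
\[
|B^*(0)|_v\le(d+1)^{3\delta_v}|B^*|_v\min\{1,|w|_v\}.
\]
This is trivial if $|w|_v\ge 1$ and follows from $B^*(w)=0$ otherwise. As $B^*(0)\ne0$, the product formula yields
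\begin{equation}
\label{eq:gcd}
h(w)-h_{\IP}(w)=-\sum_v\log\min\{1,|w|_v\}\le h(B)+O(d).
\end{equation}

Now regard $w_1,w_2,w_3$ as functions on the smooth projective model of $C$. Then $h(w)$ and $h_{\IP}(w)$ are Weil heights for the divisors with multiplicities $-\min\{0,\min_i\ord w_i\}$ and $-\min_i\ord w_i$. So the left side of (\ref{eq:gcd}) is a Weil height for the divisor of common zeros of the $w_i$. This divisor is effective and contains a point above $y_0$. The lemma follows from (\ref{eq:machine}).
\end{proof}

The third lemma is Eisenstein's Theorem with a moving base point.

\begin{lemma}
\label{lem:taylor}
Suppose $\xi_1$ is non-constant. All but finitely many $x\in C$ are smooth points at which $t=\xi_1/x_1-1$ is a local parameter and the following holds. For integers $d,\ell\ge0$, let $\gamma=(\gamma_\mu)$ be the tuple of coefficients of $t^\ell$ in the monomials $(\xi/x)^\mu$ of degree at most $d$. Then
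\[
h(\gamma)\le\log\binom{d+\ell}{\ell}+O\bigl(\ell(1+h(x))\bigr).
\]
\end{lemma}
\begin{proof}
For $i=2,3$ fix an irreducible polynomial $P_i$ with $P_i(\xi_1,\xi_i)=0$. We exclude the singular points of $C$, the points where $\xi_1$ ramifies, and the points where the derivative of $P_i$ in its second variable vanishes.

Put $u=\xi_i/x_i-1=\sum_{j\ge1}e_jt^j$. We expand $P_i(x_1(1+t),x_i(1+u))=0$ and divide by the coefficient of $u$ to get
\[
u=G_i(t,u)=\sum_{2a+b\ge2}g_{ab}t^au^b,
\]
where $\deg G_i\ll1$ and $h(G_i)\ll1+h(x)$. By induction on $j$, each $e_j$ is a universal polynomial in the $g_{ab}$ of degree at most $2j-1$ with non-negative integer coefficients. These coefficients sum to at most $c^j$ for a constant $c\ge 1$. Indeed, if the finitely many $g_{ab}$ are all replaced by $1$, the series converges near $0$ by the Implicit Function Theorem. So
\[
|e_j|_v\le R_v^j\quad\text{with}\quad R_v=c^{\delta_v}\max\{1,|G_2|_v,|G_3|_v\}^2 .
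\]

At finite places we obtain $|\gamma|_v\le R_v^\ell$. At infinite places $(1-R_vt)^{-d-1}$ majorizes each $(\xi/x)^\mu$, so $|\gamma|_v\le\binom{d+\ell}{\ell}R_v^\ell$. It remains to note that $\sum_v\log R_v\ll1+h(x)$.
\end{proof}

\section{The Auxiliary Polynomial}
\label{sec:aux}

Let $C_1$ and $C_2$ be as in Theorem \ref{thm:two}. At some point of the smooth projective model of $C_2$, the orders of the coordinate functions form a non-zero vector in $\IZ^N$. An automorphism of $\IG_m^N$ turns this vector into $(0,0,e,0,\ldots,0)$ with $e>0$. We then project to the first three coordinates and replace the curves by the Zariski closures of their images. Both remain curves, and $C_1$ still lies in no proper coset. These maps commute with taking powers and have finite fibers on $C_1$.

So in proving Theorem \ref{thm:two} we may, and from now on do, assume that $N=3$ and that $C_2$ has a branch along which
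\begin{equation}
\label{eq:branch}
y\longrightarrow(\alpha_1,\alpha_2,0)\quad\text{with}\quad\alpha_1,\alpha_2\in\IQbar^\times.
\end{equation}
We fix $y_0\in C_2$ and a number field $F$ over which $C_1$, $C_2$, and $y_0$ are defined. Let $\xi$ be the tuple of coordinate functions on $C_1$. Constants implied by $\ll$ and $O(\cdot)$ depend only on these data. Those implied by $\ll_\epsilon$ may also depend on the parameter $\epsilon$ below.

We need two classical results. The first is a case of Bombieri and Vaaler's form of Siegel's Lemma \cite{BV}, see Theorem 2.9.19 of \cite{BG}. For the second see Boyd \cite{Boyd} or Smyth \cite{Smyth}.

\begin{theorem}[Siegel's Lemma]
\label{thm:siegel}
Let $K$ be a number field of degree $D$ and $\beta\in K^J$ with $J\ge2D$. There is a non-zero $a\in\IZ^J$ with $\sum_ja_j\beta_j=0$ and $h(a)\le\frac{2D}{J}(h(\beta)+\log J)$.
\end{theorem}

\begin{theorem}[Kronecker's Theorem in several variables]
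\label{thm:kronecker}
An integer polynomial of Mahler measure $1$ is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at Laurent monomials.
\end{theorem}

The next lemma expresses the familiar behavior of the normalized height of a curve under the $k$-th power map, cf. David and Philippon \cite{DP}.

\begin{lemma}
\label{lem:lacunary}
If $k\ge1$ and a non-zero $Q\in\IQbar[X_1^k,X_2^k]$ vanishes on $C_1$, then $\hat h(Q)\gg k^2$.
\end{lemma}
\begin{proof}
Let $P$ be an irreducible polynomial with $P(\xi_1,\xi_2)=0$. The curve it defines in $\IG_m^2$ is not a coset. So its stabilizer $\Sigma$ is finite, and $\hat h(P)>0$ by Theorem \ref{thm:kronecker} applied to the norm of $P$.

If $\zeta_1^k=\zeta_2^k=1$, then $P(\zeta_1X_1,\zeta_2X_2)$ divides $Q(\zeta_1X_1,\zeta_2X_2)=Q$. This produces at least $k^2/\#\Sigma$ pairwise non-proportional irreducible factors of $Q$. Hence $\hat h(Q)\ge k^2\hat h(P)/\#\Sigma$.
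\end{proof}

\begin{proposition}
\label{prop:aux}
Let $\epsilon\in(0,1)$ be sufficiently small, let $m=\lceil\epsilon^{-3}\rceil$, and let $n$ be sufficiently large in terms of $\epsilon$. There is $A\in\IZ[X_1,X_2,U_1,U_2,U_3]$ with
\[
\deg_{X_i}A<\epsilon n,\qquad\deg_{U_i}A<m,\qquad h(A)\ll\epsilon n
\]
such that the functions $\phi_y=A(\xi_1,\xi_2,\xi^n/y)$ on $C_1$, indexed by $y\in C_2$, have the following properties.
\begin{enumerate}
\item[(i)] We have $\phi_{y_0}=0$.
\item[(ii)] If $\phi_y=0$, then $[F(y):F]\ll_\epsilon1$ and $h(y)\ll_\epsilon n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $k=\lfloor\sqrt n\rfloor$. We allow in $A$ only the monomials $X_1^{r_1}X_2^{r_2}U^\lambda$ that respect the degree bounds and satisfy
\begin{equation}
\label{eq:congruence}
r_1+n\lambda_1\equiv r_2+n\lambda_2\equiv0\pmod k .
\end{equation}
For each $\lambda$ there are at least $\lfloor\epsilon n/k\rfloor^2$ choices of $(r_1,r_2)$. So the number $J$ of these monomials satisfies
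\[
\tfrac12\epsilon^2m^3n\le J\le m^3n^2 .
\]

We will test the vanishing of $\phi_y$ on a single Galois orbit. Each $\phi_y$ is a polynomial in $\xi$ of degree less than $3mn$. If non-zero, it has fewer than $3mn\deg C_1$ zeros. Let $L=3mn[F:\IQ]\deg C_1$. As $\xi_1$ omits only finitely many values and $n$ is large, there is $z\in C_1$ with $z_1=2^{1/L}$. It has at least $3mn\deg C_1$ conjugates over $F$, so
\begin{equation}
\label{eq:test}
\phi_y=0\quad\text{if $\phi_y$ vanishes at all conjugates of $z$ over $F$.}
\end{equation}
Moreover, $D=[F(z):\IQ]\ll mn$, and $h(z)\ll 1+h(z_1)\ll1$ by (\ref{eq:machine}).

The condition $\phi_{y_0}(z)=0$ is one linear equation in the $J$ coefficients of $A$. It is defined over $F(z)$ and has height $O(mn)$. We have $D/J\ll(\epsilon m)^{-2}\le\epsilon^4$, so $J\ge2D$ for small $\epsilon$. Siegel's Lemma provides a solution $A\ne0$ with
\[
h(A)\ll\frac{mn}{\epsilon^2m^2}\le\epsilon n .
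\]
Since $\phi_{y_0}$ is defined over $F$, part (i) follows from (\ref{eq:test}).

We claim that $\phi_y\ne0$ for some $y\in C_2$. Suppose not. Let $j=\deg_{U_3}A$ and let $A_j\ne 0$ be the coefficient of $U_3^j$ in $A$. We multiply the identity $\phi_y=0$ by $(y_3/\xi_3^n)^j$ and pass to the limit (\ref{eq:branch}). This shows that
\[
Q=A_j(X_1,X_2,X_1^n/\alpha_1,X_2^n/\alpha_2)
\]
vanishes on $C_1$. Distinct monomials of $A_j$ give distinct monomials of $Q$, because $r_1,r_2<n$. Thus $Q\ne0$ and $\hat h(Q)\le h(A)+O(m)+\log J\ll\epsilon n$ for large $n$. But $Q\in\IQbar[X_1^k,X_2^k]$ by (\ref{eq:congruence}). So Lemma \ref{lem:lacunary} gives
\[
n\ll k^2\ll\hat h(Q)\ll\epsilon n,
\]
which is false for small $\epsilon$. The claim follows.

Consequently, the function $\psi(y)=\phi_y(z)$ is not identically zero on $C_2$. For otherwise the same would be true with $z$ replaced by any conjugate over $F$, and (\ref{eq:test}) would contradict the claim. Now $(y_1y_2y_3)^m\psi(y)$ is a polynomial in $y$ of degree at most $3m$ and height $\ll_\epsilon n$. If $\phi_y=0$, then every conjugate of $y$ over $F$ is a zero of $\psi$. B\'ezout's Theorem gives $[F(y):F]\le3m\deg C_2$ and Lemma \ref{lem:bezout} gives $h(y)\ll_\epsilon n$.
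\end{proof}

\section{Galois Orbits and Wronskians}
\label{sec:zero}

The following result is due to Zhang \cite{Zhang}. An elementary proof was given by Bombieri and Zannier \cite{BZ}, see also Theorem 4.2.2 of \cite{BG}.

\begin{theorem}[Zhang]
\label{thm:zhang}
For any closed subvariety $V\subset\IG_m^N$ there is $\eta>0$ such that the points of $V$ of height less than $\eta$ lie in a finite union of torsion cosets contained in $V$.
\end{theorem}

For now we only need it for points of finite order, to pass from the degree of $x^n$ to that of $x$.

\begin{lemma}
\label{lem:degree}
If $x\in C_1$ and $n\ge1$, then $[F(x):F(x^n)]\ll1$.
\end{lemma}
\begin{proof}
The Zariski closure $V\subset\IG_m^3$ of the set of quotients of two points of $C_1$ has dimension at most $2$. By Theorem \ref{thm:zhang} its points of finite order lie in the union of the kernels of finitely many non-trivial characters $\chi$. A conjugate $x'$ of $x$ over $F(x^n)$ lies on $C_1$, and $x'/x\in V$ has finite order. So $\chi(x')=\chi(x)$ for one of these characters. As $C_1$ lies in no proper coset, $\chi$ is non-constant on $C_1$ and its fibers there have bounded cardinality.
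\end{proof}

For $x\in C_1$ we set
\[
s(x)=[F(x):F](1+h(x)).
\]
This tends to infinity along any sequence of distinct points, by Northcott's Theorem. The next lemma treats large degree and large height together, which is why we need no prior height bound.

\begin{lemma}
\label{lem:wronskian}
In the situation of Proposition \ref{prop:aux}, let $x$ be a smooth point of $C_1$ and suppose $\phi_y\ne0$. Then
\[
\ord_x\phi_y\ll_\epsilon1+\frac{n}{s(x)} .
\]
\end{lemma}
\begin{proof}
We fix an $F$-derivation $\partial$ of $F[X_1,X_2,X_3]$ that induces a non-zero derivation on $C_1$. One is obtained from $d/d\xi_1$ by clearing denominators and lifting. It lowers the order of a function at $x$ by at most $1$.

Write $A=\sum_\lambda a_\lambda(X_1,X_2)U^\lambda$. Among the polynomials $a_\lambda X^{n\lambda}$ we choose $f_1,\ldots,f_r$ whose restrictions to $C_1$ form a basis of the $\IQbar$-span of all the restrictions. As $r\le m^3$, the Wronskian
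\[
W=\det(\partial^{i-1}f_j)_{1\le i,j\le r}\in F[X_1,X_2,X_3]
\]
has degree and height $\ll_\epsilon n$. It does not vanish identically on $C_1$, by linear independence. It has the same order at all conjugates of $x$ over $F$, so Lemma \ref{lem:bezout} gives $s(x)\ord_xW\ll_\epsilon n$.

The function $\phi_y$ is a non-zero linear combination of the $f_j$ on $C_1$. Substituting it for a suitable $f_j$ changes $W|_{C_1}$ by a non-zero constant factor. All entries of the new column have order at least $\ord_x\phi_y-r$ at $x$, and the other entries are regular. Hence $\ord_x\phi_y\le r+\ord_xW$.
\end{proof}

\section{Proof of the Theorems}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We keep the setting of section \ref{sec:aux}. If the theorem fails, there is a sequence of pairs $(x,n)$ with the $x\in C_1$ distinct, $n\to\infty$, and $y=x^n\in C_2$. Along it $s(x)\to\infty$. Below we freely discard finitely many of its terms.

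The only torsion cosets in $C_1$ are points. So by Theorem \ref{thm:zhang} we may assume $h(x)\ge\eta$, where $\eta>0$ depends only on $C_1$. We may also assume that Lemma \ref{lem:taylor} applies at $x$, with local parameter $t$.

Fix a small $\epsilon>0$ and, for each $n$, take $A$ from Proposition \ref{prop:aux}. If $\phi_y=0$, then part (ii) of the proposition and Lemma \ref{lem:degree} bound $h(x)=h(y)/n$ and $[F(x):F]$ in terms of $\epsilon$. This happens only finitely often, so we may assume $\phi_y\ne0$. By Lemma \ref{lem:wronskian},
\[
\ell=\ord_x\phi_y=o(n)
\]
along the sequence.

We expand $A(\xi_1,\xi_2,(\xi/x)^nU)$ as a power series in $t$ and let $B\in\IQbar[U_1,U_2,U_3]$ be the coefficient of $t^\ell$. For $U=(1,1,1)$ the series is $\phi_y$, and for $U=y/y_0$ it is $\phi_{y_0}=0$. Therefore,
\[
B(1,1,1)\ne0\qquad\text{and}\qquad B(y/y_0)=0 .
\]
Lemma \ref{lem:separate}, applied to $C_2$, yields
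\begin{equation}
\label{eq:lower}
nh(x)=h(y)\ll m+h(B).
\end{equation}

To bound $h(B)$, let $\gamma$ be as in Lemma \ref{lem:taylor} with $d=3mn$. If $a_{r,\lambda}$ is the coefficient of $X_1^{r_1}X_2^{r_2}U^\lambda$ in $A$, then the coefficient of $U^\lambda$ in $B$ is
\[
\sum_{0\le r_1,r_2<\epsilon n}a_{r,\lambda}\,x_1^{r_1}x_2^{r_2}\,\gamma_{(r_1,r_2,0)+n\lambda}.
\]
Hence
\[
h(B)\le h(A)+2\epsilon nh(x)+2\log n+\log\binom{3mn+\ell}{\ell}+O\bigl(\ell(1+h(x))\bigr).
\]
As $m$ is fixed and $\ell=o(n)$, the logarithm of the binomial coefficient is $o(n)$. So far enough along the sequence we have $m+h(B)\ll\epsilon n(1+h(x))$. Together with (\ref{eq:lower}) this gives
\[
\frac{\eta}{1+\eta}\le\frac{h(x)}{1+h(x)}\ll\epsilon .
\]
Neither $\eta$ nor the implied constant depends on $\epsilon$. We have a contradiction if $\epsilon$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
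Suppose first that $C$ lies in a proper coset, so that a non-trivial character takes a constant value $a$ on $C$. As observed in \cite{BH}, the set in question is then empty. Indeed, $x,x^n\in C$ with $n\ge2$ would give $a^{n-1}=1$ and put $C$ in a proper torsion coset.

Otherwise Theorem \ref{thm:two} applies with $C_1=C_2=C$, and only the exponents $2\le n<n_0$ remain. Say one of them satisfies $x^n\in C$ for infinitely many $x\in C$. Then it does so for all $x\in C$, by irreducibility. Iterating gives $x^{n^j}\in C$ for all $x\in C$ and $j\ge1$. This contradicts Theorem \ref{thm:two} as soon as $n^j\ge n_0$.
\end{proof}

\end{document}
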